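\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The real chromatic roots of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for fixed $p$, the largest real chromatic root of the random
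graph $G(n,p)$ is asymptotic to $\al_p n$, where $\al_p$ is given by an
equation involving the deformed exponential function. We locate the real
roots of linear size below this point, and show that non-real roots approach
the real axis there. We prove that $\al_p<p$, and deduce that Sokal's
conjecture, that no real chromatic root exceeds the maximum degree, is true
for almost all graphs.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the size of the real roots of the chromatic polynomial
$P(G;q)$. A graph of maximum degree $\Delta$ can be coloured greedily with
$\Delta+1$ colours, and so $P(G;q)>0$ at every integer $q>\Delta$. Between
the integers the polynomial counts nothing, and it may well be negative far
beyond the chromatic number: Woodall~\cite{Wo} found bipartite graphs with
arbitrarily large real roots, lying very close to integers. Sokal has
conjectured that $P(G;q)>0$ for all real $q>\Delta$ nevertheless (see
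\cite{So1,So2} and the survey \cite{Ja}). He proved that all chromatic roots
have modulus less than $8\Delta$ \cite{So1}. Dong and Koh~\cite{DK} obtained
$5.664\Delta$ for the real roots, and the bound for complex roots was reduced
in \cite{FP} and \cite{JPR}, and then to $4.25\Delta$ by Bencs and
Regts~\cite{BR}.

For a typical graph these bounds are weaker than the trivial bound $n-1$,
where $n$ is the number of vertices, and most of what is known is numerical.
Van Bussel, Ehrlich, Fliegner, Stolzenberg and Timme~\cite{VB} computed the
chromatic roots of random graphs with up to thirty vertices. They observed
that the non-real roots approach the real axis at a well defined {\em crossing
point}, which grows roughly in proportion to the average degree. On the
rigorous side, Csikv\'ari, Frenkel, Hladk\'y and Hubai~\cite{CFHH} showed that
the holomorphic moments of the roots, scaled by $n$, converge along any
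convergent sequence of dense graphs. These moments do not tell us where the
real roots are.

\medskip

In this paper we determine the largest real root and the crossing point of
the random graph $G(n,p)$, for every fixed $p$. Both are asymptotic to
$\al_p n$ for an explicit constant $\al_p$, which is about $0.294$ when
$p=1/2$. Below this point there is a real root exponentially close to each
integer of linear size, although the chromatic number is only of order
$n/\log n$. We prove that $\al_p<p$, and that $\al_p/p$ tends to $1$ as $p$
tends to $0$. Thus almost all graphs of any given density satisfy Sokal's
conjecture, and this would be false with any smaller multiple of $\Delta$. We
do not prove the conjecture for all graphs.

The argument runs as follows. The expectation of $P(G;q)$ is a Taylor
coefficient of the $q$th power of an entire function $\ph$, and hence a
contour integral. We sort the colourings by their restrictions to small
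subgraphs and sum over the remaining vertices. This expresses $P(G;q)$ itself
as the same integral with an additional random factor, which turns out to be
bounded away from zero and infinity. When $q$ is an integer, the integral is
governed by a saddle point on the positive axis. Otherwise the zeros of $\ph$
are branch points, and the contour is forced through a second saddle point, on
the negative axis, whose contribution carries a factor $\sin\pi q$. The real
roots stop where the first contribution overtakes the second.

The paper is arranged as follows. Section~\ref{sec:prelim} collects the facts
that we need about $\ph$. The integral formula is derived in
Section~\ref{sec:int}. We compare the heights of the saddle points in
Section~\ref{sec:saddle}, and locate the roots in Section~\ref{sec:roots}.
Section~\ref{sec:sokal} contains the application to Sokal's conjecture.

\section{Preliminaries}\label{sec:prelim}

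\subsection{Chromatic polynomials and random graphs}

Write $(q)_k=q(q-1)\cdots(q-k+1)$. The {\em chromatic polynomial} of a simple
graph $G=(V,E)$ is
\begin{equation}\label{eq:def}
P(G;q)=\sum_{\cP}(q)_{|\cP|},
\end{equation}
where the sum is over the partitions $\cP$ of $V$ into independent sets, and
$|\cP|$ is the number of blocks. Its zeros are the {\em chromatic roots} of
$G$. Notice that $P(G;q)>0$ when $q>|V|-1$.

\begin{notation}
From now on $p\in(0,1)$ is fixed, $y=1-p$, and $G=G(n,p)$ is the graph on
$V=\{1,\dots,n\}$ in which each pair is an edge independently with probability
$p$. We always write $q=\al n$. An event holds {\em asymptotically almost
surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.
\end{notation}

\subsection{The deformed exponential function}\label{ss:phi}

The {\em deformed exponential function} is
\[
\ph(x)=\sum_{k\ge0}y^{\binom k2}\frac{x^k}{k!}.
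\]
It is entire of order zero, and it satisfies
\begin{equation}\label{eq:fe}
\ph'(x)=\ph(yx),\qquad \ph^{(m)}(x)=y^{\binom m2}\ph(y^mx).
\end{equation}
We use the classical fact that, for $0<y<1$, its zeros are real, negative and
simple (see \cite{MFB}). Call them $-t_1>-t_2>\cdots$, so that
\[
\ph(x)=\prod_{k\ge1}\left(1+\frac{x}{t_k}\right).
\]
As $\sum 1/t_k=1$, we have $t_1>1$. The function $\ph'/\ph=\sum1/(x+t_k)$ has
exactly one zero between consecutive zeros of $\ph$, and none to the right of
$-t_1$. By (\ref{eq:fe}) its zeros are the points $-t_k/y$, and therefore
\begin{equation}\label{eq:sep}
t_k<yt_{k+1}\qquad(k\ge1).
\end{equation}

Let
\[
r(x)=\frac{x\ph'(x)}{\ph(x)}=\sum_{k\ge1}\frac{x}{x+t_k}.
\]
The imaginary part of $r(x)$ has the same sign as that of $x$, and $r'>0$ on
the real axis away from the poles. So for $s>0$ the solutions of $r(x)=s$ are
real and simple. There is one positive solution $x_0=x_0(s)$, there is one
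solution $x_j=x_j(s)$ in $(-t_{j+1},-t_j)$ for each $j\ge1$, and there are no
others. Each of them increases with $s$, and $x_0\to\infty$ as $s\to\infty$.

\subsection{Saddle points}\label{ss:saddle}

We need the saddle point method in the following standard form (see
\cite[Chapter~4]{Ol} or \cite[Chapter~VIII]{FS}). Let $\gamma$ be a compact
analytic arc avoiding $0$, and let $f(x,\al)$ be holomorphic near
$\gamma\times\{\al_0\}$. Suppose that $\re f(x,\al_0)$ attains its maximum on
$\gamma$ only at an interior point $x^*$, that $\partial f/\partial x=0$ there,
and that the second derivative of $\re f$ along $\gamma$ is negative there.
Let $K$ be a small compact neighbourhood of $\gamma$. Then on some disc about
$\al_0$ the critical point continues to a holomorphic function $x^*(\al)$, and
\begin{equation}\label{eq:saddle}
\int_\gamma e^{nf(x,\al)}g(x)\frac{dx}{x}
=\frac{e^{nf(x^*(\al),\al)}}{\sqrt n}
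\left(c(\al)\,g(x^*(\al))+O\Big(n^{-1/2}\sup_K|g|\Big)\right),
\end{equation}
uniformly in $\al$ and in the function $g$, assumed holomorphic near $K$. Here
$c$ is holomorphic, has no zeros and does not depend on $g$.

\section{The chromatic polynomial of a random graph}\label{sec:int}

\subsection{Decomposing the partitions}

For each pair $e$ of vertices, put $\xi_e=-1$ if $e$ is an edge of $G$, and
$\xi_e=p/y$ if it is not. Then $y(1+\xi_e)$ is the indicator of the event that
$e$ is not an edge. The $\xi_e$ are independent, with mean $0$ and variance
$\sigma^2=p/y$. For a set $H$ of pairs let $\xi_H=\prod_{e\in H}\xi_e$. These
products are orthogonal, and $\E\,\xi_H^2=\sigma^{2|H|}$. We will expand
$P(G;q)$ in terms of them. This way of studying a statistic of a random graph,
and the exponential of the edge count which emerges from it, are familiar from
the work of Janson \cite{J1,J2}.

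We regard $H$ as a graph without isolated vertices, and write $v(H)$ for its
number of vertices. Define
\begin{equation}\label{eq:cH}
c_H(x,\al)=\frac{x^{v(H)}}{(n)_{v(H)}}\sum_{\cQ}(\al n)_{|\cQ|}
\prod_{B\in\cQ}\frac{\ph^{(|B|)}(x)}{\ph(x)},
\end{equation}
where $\cQ$ runs over those partitions of the vertex set of $H$ whose blocks
are unions of components of $H$. In particular $c_\emptyset=1$. We call
\[
\Xi(x,\al)=\sum_H\xi_H\,c_H(x,\al)
\]
the {\em amplitude} of $G$. It is holomorphic on $\Omega\times\C$, where
$\Omega=\C\setminus\{-t_1,-t_2,\dots\}$, and it is real at real points.

\begin{lemma}\label{lem:int}
For every $q=\al n\in\C$,
\begin{equation}\label{eq:int}
P(G;q)=\frac{n!}{2\pi i}\oint\ph(x)^q\,x^{-n}\,\Xi(x,\al)\,\frac{dx}{x},
\end{equation}
where the contour is a circle about $0$ of radius less than $t_1$, and
$\ph(0)^q=1$.
\end{lemma}

\begin{proof}
Let $i(\cP)$ be the number of pairs which lie inside a block of $\cP$. By
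(\ref{eq:def}),
\[
P(G;q)=\sum_{\cP}(q)_{|\cP|}\prod_{e\text{ inside a block}}y(1+\xi_e)
=\sum_H\xi_H\sum_{\cP}(q)_{|\cP|}\,y^{i(\cP)}.
\]
In the first sum $\cP$ is now an arbitrary partition of $V$, and in the last
it is one in which every pair of $H$ lies inside a block.

Fix $H$, put $v=v(H)$, and fix the restriction $\cQ$ of $\cP$ to the vertices
of $H$. Each of the other $n-v$ vertices either joins a block of $\cQ$ or lies
in a new block. The exponential generating function for the extensions of a
block $B$ is
\[
\sum_{k\ge0}y^{\binom{|B|+k}{2}}\frac{x^k}{k!}=\ph^{(|B|)}(x).
\]
If there are $l$ new blocks then $(q)_{|\cP|}=(q)_{|\cQ|}(q-|\cQ|)_l$, and so
the generating function for the new blocks is
\[
\sum_{l\ge0}(q-|\cQ|)_l\frac{(\ph(x)-1)^l}{l!}=\ph(x)^{q-|\cQ|}.
\]
The coefficient of $\xi_H$ is therefore
\[
(n-v)!\,[x^{n-v}]\sum_{\cQ}(q)_{|\cQ|}\,\ph^{q-|\cQ|}\prod_{B\in\cQ}\ph^{(|B|)}
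=n!\,[x^n]\,\ph^q c_H,
\]
and Cauchy's formula completes the proof.
\end{proof}

\begin{remark}
Taking expectations gives $\E\,P(G;q)=n!\,[x^n]\ph(x)^q$. This is Tutte's
generating function for the dichromatic polynomials of the complete graphs
\cite{Tu}; see also \cite{SS}.
\end{remark}

\subsection{An estimate for the amplitude}

\begin{lemma}\label{lem:amp}
Let $K$ be a compact subset of $\Omega\times\C$, and let $\delta>0$. There is
a constant $M$ such that for all large $n$, with probability at least
$1-\delta$, we have $M^{-1}\le|\Xi|\le M$ on $K$, and $\Xi>0$ at the real
points of $K$.
\end{lemma}

\begin{proof}
Let $K'\subset\Omega\times\C$ be a compact neighbourhood of $K$. All estimates
will be uniform on $K'$. Put
\[
a=\al x^2\frac{\ph''(x)}{\ph(x)},\qquad
\Pi=\prod_e\left(1+\frac{a\xi_e}{n}\right)=\sum_H\xi_H\,(a/n)^{|H|}.
\]
We claim that
\begin{equation}\label{eq:L2}
\E\,|\Xi-\Pi|^2=\sum_H\sigma^{2|H|}\left|c_H-(a/n)^{|H|}\right|^2\longrightarrow0.
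\end{equation}

Suppose that $H$ has $j$ components, of orders $m_1,\dots,m_j$, and put
$v=\sum m_i$. By (\ref{eq:fe}), the product in (\ref{eq:cH}) has modulus at
most $C_1^{\,j}\prod y^{\binom{m_i}{2}}$ for a constant $C_1\ge1$. We can build
$\cQ$ by letting each component in turn either start a block or join one of
fewer than $n$ existing blocks. Hence
\[
\sum_{\cQ}|(q)_{|\cQ|}|\le\sum_{\cQ}(|q|+n)^{|\cQ|}\le(|q|+2n)^j.
\]
Also $(n)_v\ge(n/e)^v$. So there is a constant $C$ for which
\[
|c_H|\le\prod_{i=1}^j C^{m_i}\,n^{1-m_i}\,y^{\binom{m_i}{2}}.
\]
Since $1+\sigma^2=1/y$, the sum of $\sigma^{2|F|}$ over all graphs $F$ on a
given set of $m$ vertices is $y^{-\binom m2}$. There are at most $n^m/m!$ such
sets. It follows that in $\sum_H\sigma^{2|H|}|c_H|^2$ the possible components
of order $m$ have total weight at most
\[
b_m=C^{2m}n^{2-m}/m!.
\]
The graphs $H$ which are not matchings therefore contribute at most
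$\big(\sum_{m\ge3}b_m\big)\exp\big(\sum_{m\ge2}b_m\big)=O(1/n)$ to this sum.
The matchings with more than $J$ edges contribute at most
$\sum_{j>J}b_2^j/j!$, where $b_2$ does not depend on $n$. Similarly the graphs
with more than $J$ edges contribute at most
$\sum_{j>J}(\sigma^2|a|^2/2)^j/j!$ to $\sum_H\sigma^{2|H|}|a/n|^{2|H|}$. Both
of these tails tend to $0$ as $J\to\infty$.

It remains to consider the graphs with a fixed number $j$ of edges. Only
$O(n^{2j-1})$ of them are not matchings, and so these contribute $O(1/n)$ to
(\ref{eq:L2}). If $H$ is a matching, the finest partition $\cQ$ contributes
$n^{-j}(a^j+O(1/n))$ to $c_H$, and each of the others contributes
$O(n^{-j-1})$. So the $O(n^{2j})$ matchings contribute $O(n^{-2})$. This proves
(\ref{eq:L2}).

As $\Xi-\Pi$ is holomorphic, the mean value inequality bounds
$\sup_K|\Xi-\Pi|^2$ by a constant multiple of the integral of $|\Xi-\Pi|^2$
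over $K'$. Hence $\sup_K|\Xi-\Pi|\to0$ in probability. Finally, the $\xi_e$ are
bounded, so that
\[
\Pi=\exp\Big(\frac an\sum_e\xi_e+O(1)\Big),
\]
and $\Pi>0$ when $a$ is real and $n$ is large. The variable $n^{-1}\sum\xi_e$
has mean $0$ and variance at most $\sigma^2/2$, and the lemma follows from
Chebyshev's inequality.
\end{proof}

\section{The real roots I: comparing the saddle points}\label{sec:saddle}

Suppose that $\al>0$, and put $s=1/\al$. The saddle points of $\ph^qx^{-n}$
are the solutions $x_0,x_1,\dots$ of $r(x)=s$. Their heights are measured by
\[
\mu_0(s)=\min_{x>0}\frac{\ph(x)}{x^s},\qquad
\mu_j(s)=\max_{t_j\le t\le t_{j+1}}\frac{|\ph(-t)|}{t^s}\quad(j\ge1),
\]
these extrema being attained at $x=x_0$ and $t=|x_j|$. Let
$R_j=\mu_j/\mu_0$. We will see in Section~\ref{sec:roots} that only the saddle
points with $j\le s$ lie in the way of the contour. Our aim here is to show
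that the highest of these is always $x_0$ or $x_1$.

The function $\ph(-t)$ decreases from $1$ to $0$ on $[0,t_1]$, and it is
negative on $(t_1,t_2)$. So for $t_1\le t\le t_2$, equation (\ref{eq:fe}) gives
\[
|\ph(-t)|=\int_{t_1}^t\ph(-yu)\,du\le(t-t_1)\,\ph(-yt_1).
\]
On maximizing $(t-t_1)/t^s$ we obtain
\begin{equation}\label{eq:mu1}
\mu_1(s)\le\ph(-yt_1)\,t_1^{1-s}\,\frac{(s-1)^{s-1}}{s^s}\qquad(s\ge1),
\end{equation}
where $0^0=1$.

\begin{lemma}\label{lem:sp}
The equation $R_1(s)=1$ has a unique solution $s_p>1$. We have $R_1<1$ on
$[1,s_p)$, and $R_1'>0$ on $[s_p,\infty)$.
\end{lemma}

\begin{proof}
By (\ref{eq:mu1}) we have $\mu_1(1)<1$, while $\mu_0(1)\ge1$ because
$\ph(x)>x$ for $x>0$. So $R_1(1)<1$. Since $x_0$ and $x_1$ are critical points,
\[
\frac{d}{ds}\log R_1(s)=\log\frac{x_0(s)}{|x_1(s)|},
\]
which increases strictly to infinity. Thus $\log R_1$ is strictly convex, is
negative at $1$, and tends to infinity. All three assertions follow.
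\end{proof}

\begin{definition}
The {\em crossing constant} is $\al_p=1/s_p$. In other words, $\al_p$ is the
unique $\al\in(0,1)$ such that
\[
\max_{t_1\le t\le t_2}\frac{|\ph(-t)|^{\al}}{t}=\min_{x>0}\frac{\ph(x)^{\al}}{x}.
\]
\end{definition}

\begin{example}
For $p=1/2$ we have $\ph(x)=1+x+x^2/4+x^3/48+x^4/1536+\cdots$. At $s=3.4$ one
finds numerically that $x_0\approx28$ and $x_1\approx-1.9$, and that
$\log\mu_0$ and $\log\mu_1$ are both close to $-4.20$. So
$\al_{1/2}\approx0.294$. We make no use of this value in the proofs.
\end{example}

The functional equation lets us compare the other saddle points with these
two.

\begin{lemma}\label{lem:others}
If $2\le j\le s$ then $\mu_j(s)<\max\{\mu_0(s),\mu_1(s)\}$.
\end{lemma}

\begin{proof}
By (\ref{eq:fe}), every solution of $r(x)=s$ satisfies $s\ph(x)=x\ph(yx)$, and
therefore
\begin{equation}\label{eq:shift}
\frac{|\ph(x)|}{|x|^s}=\frac{y^{s-1}}{s}\cdot\frac{|\ph(yx)|}{|yx|^{s-1}}.
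\end{equation}
Taking $x=x_0$ gives $\mu_0(s)\ge(y^{s-1}/s)\,\mu_0(s-1)$.

Now take $x=x_j$. By (\ref{eq:sep}) we have $t_{j-1}<y|x_j|<t_{j+1}$. Since
$x_j$ is negative, $\ph(yx_j)$ and $\ph(x_j)$ have opposite signs, and so in
fact $t_{j-1}<y|x_j|<t_j$. Hence (\ref{eq:shift}) gives
$\mu_j(s)\le(y^{s-1}/s)\,\mu_{j-1}(s-1)$.

We have shown that $R_j(s)\le R_{j-1}(s-1)$. By iteration
$R_j(s)\le R_1(s-j+1)$, where $1\le s-j+1<s$. By Lemma~\ref{lem:sp}, the right
hand side is less than $1$ if $s-j+1<s_p$, and less than $R_1(s)$ otherwise.
\end{proof}

\section{The real roots II: the asymptotic formula}\label{sec:roots}

\subsection{Choosing the contour}

Fix $\al_0>0$ and put $s=1/\al_0$. Let $U$ be the closed upper half-plane with
$0$ and the zeros of $\ph$ removed. On $U$ we take
$\log\ph(x)=\sum_k\log(1+x/t_k)$, with all arguments in $[0,\pi]$. This
continues the branch used in Lemma~\ref{lem:int}, and its imaginary part on
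$(-t_{j+1},-t_j)$ is $j\pi$. Call $h(x)=|\ph(x)|/|x|^s$ the {\em height} of
$x$, and put
\[
\mu=\begin{cases}\mu_0(s)&\text{if }\al_0\ge\al_p,\\
\mu_1(s)&\text{if }\al_0\le\al_p.\end{cases}
\]

\begin{lemma}\label{lem:path}
There is a piecewise smooth path $\Gamma$ in $U$, from $x_0$ to a point of
$(-t_1,0)$, with the following properties.
\begin{enumerate}
\item It begins with an arc $\gamma_0$ which, together with its complex
conjugate, forms an analytic arc crossing the real axis at right angles. On
this arc $h$ has a unique maximum, which is at $x_0$ and is non-degenerate.
\item If $\al_0\le\al_p$, it runs from left to right along a real interval
$\gamma_1\subset(-t_2,-t_1)$ with $x_1$ in its interior.
\item On the closure of the rest of $\Gamma$ we have $h<\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<\theta<\pi$, the function $\arg\ph(\rho e^{i\theta})$ increases with
$\rho$ from $0$ to $\infty$, with positive derivative. So there is a unique
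$\rho(\theta)$ at which it equals $s\theta$, and $\rho(\theta)$ is analytic. The
quotient $\theta^{-1}\arg\ph(\rho e^{i\theta})$ extends to an even analytic
function of $\theta$, with value $r(\rho)$ at $\theta=0$. As $r'(x_0)>0$, the
function $\rho(\theta)$ also extends evenly and analytically, with
$\rho(0)=x_0$.

Along the curve $\rho(\theta)e^{i\theta}$ the function $\log\ph(x)-s\log x$ is
real, and so it equals $\log h$. Its derivative with respect to $\theta$ does
not vanish for $0<\theta<\pi$, because $r(x)=s$ has no non-real solutions. Its
second derivative at $\theta=0$ is $-x_0r'(x_0)<0$. Hence $h$ decreases
strictly along the curve. We take $\gamma_0$ to be an initial piece of it.

If $\rho$ is not one of the $t_k$, then $\arg\ph(\rho e^{i\theta})$ tends to
$\pi\cdot|\{k:t_k<\rho\}|$ as $\theta\to\pi$. It follows that $\rho(\theta)$ has
a limit point $\rho^*$ as $\theta\to\pi$, and that
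\[
t_{\lceil s\rceil}\le\rho^*\le t_{\lfloor s\rfloor+1}.
\]
By continuity $h(-\rho^*)<\mu_0(s)\le\mu$. Follow the curve until it is close
to $-\rho^*$, step across to $-\rho^*$, and then move along the real axis to a
point just to the right of $-t_1$.

The interval $[-\rho^*,-t_1]$ meets $(-t_{j+1},-t_j)$ only if $j\le s$. If
$\al_0>\al_p$, then Lemmas~\ref{lem:sp} and \ref{lem:others} show that $h<\mu$
on the whole of this interval. If $\al_0\le\al_p$ then $s>1$, so that
$\rho^*\ge t_2$, and the same lemmas show that $h<\mu$ on the interval except
at $x_1$. Lastly, $h$ is continuous and vanishes at the zeros of $\ph$, so we
may avoid these zeros by small detours into the upper half-plane.
\end{proof}

We now replace the circle in (\ref{eq:int}) by $\Gamma$ followed by the
reverse of its complex conjugate, using the conjugate branch of $\log\ph$ in
the lower half-plane. This does not change the integral, since $U$ is simply
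connected and the two branches agree on $(-t_1,\infty)$.

For $\al$ near $\al_0$, continue $x_0$ and $x_1$ as holomorphic solutions of
$r(x)=1/\al$, and put
\[
\La_0(\al)=\al\log\ph(x_0)-\log x_0,\qquad
\La_1(\al)=\al\log(-\ph(x_1))-\log(-x_1),
\]
with principal logarithms. For real $\al$ we have
$\La_i(\al)=\al\log\mu_i(1/\al)$.

Write the contribution of $\gamma_0$ and its conjugate to $P(G;q)/n!$ as
$n^{-1/2}A_0e^{n\La_0}$. On the upper and lower copies of $\gamma_1$ we have
$\ph^q=e^{\pm i\pi q}|\ph|^q$, and the two copies are traversed in opposite
directions. Together they contribute
\[
(-1)^{n+1}\,\frac{\sin\pi q}{\pi}\int|\ph(-t)|^q\,t^{-n}\,\Xi(-t,\al)\,\frac{dt}{t},
\]
where $t$ increases through the interval $-\gamma_1$. Write this as
$(-1)^{n+1}\sin(\pi q)\,n^{-1/2}A_1e^{n\La_1}$. The functions $A_0$ and $A_1$
are holomorphic in $\al$. When $\Xi$ is bounded near the contour,
(\ref{eq:saddle}) gives
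\begin{equation}\label{eq:A}
A_0=\frac{\Xi(x_0,\al)}{\sqrt{2\pi\al x_0r'(x_0)}}+O(n^{-1/2}),\qquad
A_1=\frac{2\,\Xi(x_1,\al)}{\sqrt{-2\pi\al x_1r'(x_1)}}+O(n^{-1/2}).
\end{equation}
This leads to the following formulae.

\begin{proposition}\label{prop:asym}
For each $\al_0>0$ there are an open disc $D$ with centre $\al_0$ and a
constant $\eta>0$ with the following property. Given $\delta>0$ there is an $M$
such that for all large $n$, with probability at least $1-\delta$, the quantity
$\sqrt n\,P(G;q)/n!$ is equal throughout $D$ to
\begin{align}
&e^{n\La_0}\big(A_0+O(e^{-\eta n})\big)&&\text{if }\al_0>\al_p,\label{eq:above}\\
&e^{n\La_1}\big((-1)^{n+1}A_1\sin\pi q+O(e^{-\eta n})\big)&&\text{if }\al_0<\al_p,\label{eq:below}\\
&e^{n\La_0}\big(A_0+O(e^{-\eta n})\big)+(-1)^{n+1}e^{n\La_1}A_1\sin\pi q&&\text{if }\al_0=\al_p.\label{eq:at}
\end{align}
The implied constants are at most $M$. The functions $A_i$ which occur satisfy
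$M^{-1}\le|A_i|\le M$ on $D$, and are positive for real $\al$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:amp} to the product of a compact neighbourhood of the
contour with a closed disc about $\al_0$. The assertions about the $A_i$ then
follow from (\ref{eq:A}).

Let $\La=\La_0$ if $\al_0\ge\al_p$, and $\La=\La_1$ otherwise, so that
$\La(\al_0)=\al_0\log\mu$. By Lemma~\ref{lem:path}(iii) and compactness, there
is an $\eta>0$ such that
\[
\re\big(\al\log\ph(x)\big)-\log|x|<\re\La(\al)-2\eta
\]
on the rest of the contour when $\al=\al_0$. By continuity this remains true
for $\al$ in a small disc $D$. So the rest of the contour is absorbed in the
error term. If $\al_0<\al_p$ then $\La_0(\al_0)<\La_1(\al_0)$, and after
reducing $\eta$ and $D$ the contribution of $\gamma_0$ and its conjugate is
absorbed too.
\end{proof}

\subsection{Locating the roots}

We can now read off the positions of the roots.

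\begin{theorem}\label{th:main}
Let $0<p<1$ and $\eps>0$. There is a constant $\kappa>0$ such that
$G=G(n,p)$ a.a.s.\ has the following properties.
\begin{enumerate}
\item $P(G;q)>0$ for all real $q\ge(\al_p+\eps)n$.
\item Within $e^{-\kappa n}$ of each integer in $[\eps n,(\al_p-\eps)n]$ there
is exactly one chromatic root, and it is real and simple. Every root in this
interval is within $e^{-\kappa n}$ of an integer.
\item There is a non-real chromatic root within $\eps n$ of $\al_pn$. There is
no non-real root $q$ with $|\im q|\le\kappa n$ whose real part lies in
$[\eps n,(\al_p-\eps)n]$ or in $[(\al_p+\eps)n,n]$.
\end{enumerate}
In particular, the largest real chromatic root of $G(n,p)$, divided by $n$,
converges in probability to $\al_p$.
\end{theorem}

\begin{proof}
We may assume that $\eps$ is small. Choose finitely many of the discs of
Proposition~\ref{prop:asym}, with centres in
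$[\eps,\al_p-\eps]\cup[\al_p+\eps,1]$, such that the concentric discs of half
the radius cover this set. Take also the disc with centre $\al_p$. These discs,
and the least $\eta$ that belongs to them, do not depend on $\delta$. It is
therefore enough to prove (i)--(iii), for large $n$, on the event that the
proposition holds on all of them.

By (\ref{eq:above}), $P(G;\al n)$ has no zeros in a disc centred to the right
of $\al_p$, and it is positive at the real points of such a disc. As
$P(G;q)>0$ for $q\ge n$, this gives (i).

By (\ref{eq:below}), in a disc centred to the left of $\al_p$ the roots are the
zeros of a holomorphic function of the form $\sin\pi q+O(e^{-\eta n})$. Now
$|\sin\pi q|\ge2\operatorname{dist}(q,\mathbb{Z})$ for all complex $q$. So if
$\kappa<\eta$ then every such root is within $e^{-\kappa n}$ of an integer. By
Rouch\'e's theorem, the disc of radius $e^{-\kappa n}$ about each of the
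integers in question contains exactly one root, counted with multiplicity. This
root is real, because its conjugate is a root in the same disc. This proves
(ii). If $\kappa$ is small enough, it also proves the second half of (iii).

For the first half of (iii) we use (\ref{eq:at}). Put
\[
\Theta(\al)=\La_1(\al)-\La_0(\al)-i\pi\al.
\]
For real $\al$ we have $\re\Theta=\al\log R_1(1/\al)$, which changes sign at
$\al_p$ by Lemma~\ref{lem:sp}. So $\re\Theta$ also changes sign on a short
horizontal segment just above $\al_p$. We may therefore fix a point $\al^*$ of
the disc, with $|\al^*-\al_p|<\eps/2$, such that $\im\al^*>0$ and
$\re\Theta(\al^*)=0$. Since $\im\Theta'(\al_p)=-\pi$, we may suppose that
$\Theta'(\al^*)\ne0$.

Let $\al=\al^*+w/n$ with $w$ bounded. Then
$\sin\pi q=\frac i2e^{-i\pi q}(1+o(1))$, and $A_i(\al)=A_i(\al^*)+o(1)$ by
Cauchy's estimate. Apart from a factor which does not vanish, (\ref{eq:at})
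becomes
\[
1+B_n\,e^{\Theta'(\al^*)w}+o(1),\qquad\text{where}\quad
B_n=\frac{(-1)^{n+1}iA_1(\al^*)}{2A_0(\al^*)}\,e^{n\Theta(\al^*)}.
\]
The numbers $|B_n|$ are bounded away from $0$ and $\infty$. Hence
$1+B_ne^{\Theta'(\al^*)w}$ has a zero $w_n=O(1)$, and its modulus is bounded
below on a circle of small fixed radius about $w_n$. By Rouch\'e's theorem
there is a chromatic root $q=\al^*n+O(1)$, as required.
\end{proof}

\begin{remark}
The chromatic number of $G(n,p)$ is a.a.s.\ $O(n/\log n)$ \cite{GM}, so none of
the roots in (ii) is an integer. At the integers themselves the factor
$\sin\pi q$ removes the dominant term of (\ref{eq:below}). This is why the
crossing point lies so far above the threshold for colourability.
\end{remark}

\section{An application to Sokal's conjecture}\label{sec:sokal}

The degrees of $G(n,p)$ are all close to $pn$, and so we have to compare
$\al_p$ with $p$. For this we study $\ph$ between $0$ and its first zero. For
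$0\le t<t_1$ let
\[
\nu(t)=-r(-t)=\sum_{k\ge1}\frac{t}{t_k-t}=\frac{t\,\ph(-yt)}{\ph(-t)}.
\]
This function is convex, it increases from $0$ to $\infty$, and
$\nu(t)/t\to1$ as $t\to0$. Logarithmic differentiation gives
\begin{equation}\label{eq:nu}
t\frac{d}{dt}\log\ph(-t)=-\nu(t),\qquad
t\frac{d}{dt}\log\frac{\nu(t)}{t}=\nu(t)-\nu(yt)\le p\,t\,\nu'(t),
\end{equation}
where the inequality holds by convexity. Let $t_0\in(0,t_1)$ be the point at
which $\nu(t_0)=1/p$.

\begin{proposition}\label{prop:less}
For every $p\in(0,1)$ we have $\al_p<p$.
\end{proposition}

\begin{proof}
Put $s=1/p$. By Lemma~\ref{lem:sp} we must show that $\mu_1(s)<\mu_0(s)$.

Suppose first that $s=1+d$ with $0<d<1$, so that $y=d/s$. For $x>0$, the
weighted inequality of the means gives
\[
\ph(x)\ge(1-d)x+d\cdot\frac{yx^2}{2d}\ge(2s)^{-d}x^{s}.
\]
On the other hand $2^d\le s$, and so (\ref{eq:mu1}) gives
$\mu_1(s)<s^{-s}\le(2s)^{-d}\le\mu_0(s)$.

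Now suppose that $s\ge2$. Let
\[
\Psi(t)=\log\ph(-t)+s\log\frac{\nu(t)}{t}+\nu(t).
\]
Then $\Psi(t)\to0$ as $t\to0$, and by (\ref{eq:nu})
\[
t\Psi'(t)=\big(s+\nu(t)\big)\big(\nu(t)-\nu(yt)\big)\le p\,\big(s+\nu(t)\big)\,t\nu'(t).
\]
Integrating, we find that $\Psi(t_0)\le p(s^2+s^2/2)=3s/2$. That is,
\[
\ph(-t_0)\,t_0^{-s}\le e^{s/2}s^{-s}.
\]
Next, $\ph(-yt_1)\le\ph(-yt_0)=s\ph(-t_0)/t_0$. Also
$s=\nu(t_0)\ge t_0/(t_1-t_0)$, so that $t_1\ge(1+1/s)t_0$. Substituting these
bounds into (\ref{eq:mu1}), and then using Bernoulli's inequality, we obtain
\[
\mu_1(s)\le\ph(-t_0)\,t_0^{-s}\left(\frac{s-1}{s+1}\right)^{s-1}\le\frac13\,e^{s/2}s^{-s}.
\]

To estimate $\mu_0$, let $N$ be a Poisson variable with mean $s$. Then
$\E\binom N2=s^2/2$, and by Jensen's inequality
\[
\ph(x)=e^s\,\E\left[(x/s)^N y^{\binom N2}\right]\ge e^s(x/s)^s\,y^{s^2/2}\qquad(x>0).
\]
As $p\le1/2$ we have $\log(1/y)\le p+p^2$, and therefore
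$\mu_0(s)\ge e^{-1/2}e^{s/2}s^{-s}$. The result follows, since $e^{1/2}<3$.
\end{proof}

Sokal's conjecture has a stronger form \cite{So2}, in which $\Delta$ is
replaced by the {\em maxmaxflow}, the largest number of edge-disjoint paths
joining two distinct vertices. The maxmaxflow lies between the
edge-connectivity and $\Delta$. For fixed $p$, both of these are a.a.s.\
$(p+o(1))n$ in $G(n,p)$ (see \cite[Chapters~3 and~7]{Bo}). Combining
Theorem~\ref{th:main}(i) with Proposition~\ref{prop:less}, we arrive at the
following.

\begin{corollary}\label{cor:sokal}
Let $0<p<1$. Then $G=G(n,p)$ a.a.s.\ satisfies $P(G;q)>0$ for every real $q$
which is at least the maxmaxflow of $G$, and hence for every real
$q\ge\Delta(G)$. In particular, taking $p=1/2$, both forms of Sokal's
conjecture hold for almost all graphs.
\hfill$\Box$
\end{corollary}

We finish by showing that the room to spare in Proposition~\ref{prop:less}
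disappears at low density.

\begin{proposition}\label{prop:limit}
As $p\to0$ we have $\al_p/p\to1$.
\end{proposition}

\begin{proof}
In this proof all limits are as $p\to0$. Fix $c>1$ and put $s=c/p$. In view of
Proposition~\ref{prop:less} and Lemma~\ref{lem:sp}, it is enough to show that
$R_1(s)>1$ for small $p$. Put $\tau=1/(ep)$.

Integrating the inequality in (\ref{eq:nu}) gives $\nu e^{-p\nu}\le t$. Hence
$\tau\le t_0<t_1$. Moreover, for $t\le\tau$ we have $\nu(t)\le w$, where
$w\in[0,1/p]$ is defined by $we^{-pw}=t$. Therefore
\begin{equation}\label{eq:tau}
-\log\ph(-\tau)=\int_0^\tau\nu(t)\frac{dt}{t}\le\int_0^{1/p}(1-pw)\,dw=\frac{1}{2p}.
\end{equation}

We claim that $t_1/\tau\to1$. For $0<t<t_1$,
\[
\frac{\nu(t)}{t}=\exp\int_{yt}^t\nu(u)\frac{du}{u}\ge e^{p\nu(yt)}\ge ep\,\nu(yt),
\]
so that $\nu(t)\ge(t/\tau)\,\nu(yt)$. Also $\nu(\tau)\ge\tau$. If
$t_1>(1+\eps)^2\tau$ for a fixed $\eps>0$, then by applying this inequality at
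each of the points $y^kt_1\ge(1+\eps)\tau$ with $k\ge1$, we see that
$\nu(yt_1)$ is exponentially large in $1/p$. But (\ref{eq:sep}) gives
$yt_1/t_k\le y^k$, and so $\nu(yt_1)\le\sum_{k\ge1}y^k/(1-y^k)\le p^{-2}$. This
proves the claim.

It follows that $\theta=\min\{1,\tau/(yt_1)\}$ tends to $1$. Using
$yt_1/t_k\le y^k$ again, this time in the product formula for $\ph$, we have
\[
\log\frac{\ph(-\tau)}{\ph(-yt_1)}\le\sum_{k\ge1}\log\frac{1-\theta y^k}{1-y^k}
\le\frac1p\int_0^\infty\log\frac{1-\theta e^{-u}}{1-e^{-u}}\,du=o(1/p).
\]
With (\ref{eq:tau}), this shows that $p\log\ph(-yt_1)\ge-\frac12-o(1)$.

For $0\le v\le t_1$, equation (\ref{eq:fe}) gives
$\ph(-v)\ge(t_1-v)\ph(-yt_1)$. Hence
\[
|\ph(-t_1/y)|=\frac1y\int_{yt_1}^{t_1}\ph(-v)\,dv\ge\frac{(pt_1)^2}{2}\,\ph(-yt_1)\ge\frac{\ph(-yt_1)}{2e^2}.
\]
The point $t_1/y$ lies in $(t_1,t_2)$, and we conclude that
\[
p\log\mu_1(s)\ge-\tfrac12+c+c\log p-o(1).
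\]

In the other direction, $\binom k2\ge(s-\frac12)k-\frac12s^2$ for all $k$, and
so $\ph(x)\le y^{-s^2/2}\exp(xy^{s-1/2})$ for $x>0$. Taking $x=sy^{1/2-s}$ gives
$\mu_0(s)\le e^ss^{-s}y^{(s^2-s)/2}$, whence
\[
p\log\mu_0(s)\le c-c\log c+c\log p-\tfrac12c^2+o(1).
\]
Subtracting, $p\log R_1(s)\ge c\log c+\frac12(c^2-1)-o(1)$, which is positive
for small $p$.
\end{proof}

Thus for each $\eps>0$ there is a density $p$ at which $G(n,p)$ a.a.s.\ has a
real chromatic root greater than $(1-\eps)\Delta$. We also see that, although
the crossing point of \cite{VB} is linear in $n$, its ratio to the average
degree depends on the density. This ratio is about $0.59$ at $p=1/2$, and it
tends to $1$ as $p\to0$.

\begin{remark}
The identity (\ref{eq:int}) holds for every graph, and randomness enters only
through Lemma~\ref{lem:amp}. For an arbitrary graph we have no control over the
amplitude, which might be large enough to move the saddle points. For this
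reason our method does not reach the full conjecture.
\end{remark}

\end{document}
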